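# Nonholonomic brackets: uniqueness, and the exact range of the coincidence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De León, Lainz, López-Gordón and Marrero proved that the symplectic, Eden and algebroid brackets of a nonholonomic system coincide when the Lagrangian is mechanical and the constraints are linear. We strengthen this in two directions. First, in their setting and also with gyroscopic terms, *every* natural construction of an almost Poisson bracket that is smooth in the data, is independent of the unit of time and generates the dynamics gives the same bracket. Second, we determine how far their theorem extends to arbitrary Tonelli Lagrangians and nonlinear constraints. A main tool is that the bracket alone determines the second fundamental form of the constraint.

## 1. Known results

The starting point is the following theorem.

> **Coincidence theorem [1].** Let $L=\frac12 g-V$, with constraints given by a distribution $D$. Then the bracket defined by symplectic projection [5, 7], Eden's bracket [8], and the bracket of the skew-symmetric algebroid $D$ [9] coincide.

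The strongest related results I know are these.

- García-Naranjo, Marrero, Martín de Diego and Petit Valdés [2] describe the bracket on $D^*$ for gyroscopic Lagrangians $\frac12g+\eta-V$ with linear constraints. It is affine in the momenta.
- De León and Jiménez [3, 4] prove that the Eden and nonholonomic brackets coincide for contact systems of mechanical type with linear constraints.
- Cantrijn, de León and Martín de Diego [5] identify the brackets defined by two tangent projectors, allowing nonhomogeneous constraints. They also relate them to the coordinate bracket of van der Schaft and Maschke [6].
- A single system may have many other brackets generating its dynamics, obtained by gauge transformations [10, 11].

These works construct and compare particular brackets. Here we prove a uniqueness theorem over all constructions, together with necessary and sufficient conditions for each description to extend.

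## 2. Setting and new results

Let $Q$ be an $n$-manifold and $\pi:T^*Q\to Q$ the projection. Our conventions are $\omega=dq^i\wedge dp_i$, $i_{X_f}\omega=df$ and $\{f,h\}=\omega(X_f,X_h)$.

The Lagrangian $L$ is *Tonelli*: it is smooth, its fibre Hessian $g_v$ is positive definite, and it is superlinear on each fibre. Thus the Legendre map $FL$ is a diffeomorphism. Let $H$ be the Hamiltonian.

A *constraint of rank $k$*, with $1\le k<n$, is an embedded submanifold $N\subset TQ$ such that $N\to Q$ is a surjective submersion with $k$-dimensional fibres $N_q$. It is *affine* or *linear* if it is an affine or vector subbundle. Put $M=FL(N)$ and $m=n-k$.

Write $\alpha^\uparrow$ for the vertical vector defined by a covector $\alpha$. For $\mu=FL(v)$ with $v\in N_q$, put $g=g_v$ and
$$D_\mu=T_vN_q\subset T_qQ,\qquad W_\mu=(D_\mu^\circ)^\uparrow,\qquad C_\mu=\{Z\in T_\mu M: T\pi Z\in D_\mu\}.$$

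The vertical vectors tangent to $M$ are the vectors $\hat u=(gu)^\uparrow$ with $u\in D_\mu$. Since $T_q^*Q=gD_\mu\oplus D_\mu^\circ$, we have
$$T(T^*Q)|_M=TM\oplus W. \tag{1}$$
Also
$$\omega(Z,\alpha^\uparrow)=\alpha(T\pi Z),\qquad\text{so}\qquad \omega(Z,\hat u)=g(u,T\pi Z). \tag{2}$$
The vectors $\hat u$ therefore form an isotropic subspace $\hat D\subset C$ that is paired nondegenerately with $C/\hat D\cong D$. Hence $C$ is symplectic of rank $2k$.

Let $\mathcal P,\mathcal Q$ be the projectors of $T(T^*Q)|_M=C\oplus C^\omega$. The *nonholonomic bracket* is
$$\{f,h\}_{nh}=\omega(\mathcal PX_{\tilde f},\mathcal PX_{\tilde h}),$$
for any extensions $\tilde f,\tilde h$ of $f,h\in C^\infty(M)$. Its bivector $\Pi_{nh}$ has image $C$ and is the inverse of $\omega|_C$. The dynamics $X_{nh}$ is the vector field on $M$ with $X_{nh}-X_H\in W$ (the d'Alembert–Chetaev rule).

### 2.1. Eden's bracket

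For a smooth retraction $\gamma$ of a neighbourhood of $M$ onto $M$, put
$$\{f,h\}_\gamma=\{f\circ\gamma,h\circ\gamma\}|_M.$$
A map $\gamma$ from an open subset of $T^*Q$ into $M$ satisfies *Eden's condition* if
$$\pi\circ\gamma=\pi,\qquad p-\gamma(p)\in D^\circ_{\gamma(p)}. \tag{3}$$
In the setting of [1], this says that $\gamma$ is the orthogonal projection.

**Theorem 1.** For every $L$ and $N$, the following hold.

(a) $\{\,,\}_\gamma=\{\,,\}_{nh}$ if and only if $\ker T_\mu\gamma$ is a Lagrangian subspace of $C_\mu^\omega$ for every $\mu\in M$.

(b) If $\pi\circ\gamma=\pi$, this happens if and only if $\ker T\gamma=W$ along $M$.

(c) There is a unique germ along $M$ of a smooth retraction satisfying (3). It satisfies $\{\,,\}_\gamma=\{\,,\}_{nh}$ and $X_{nh}=T\gamma(X_H|_M)$.

The sufficiency in (b) is a retraction form of the projector identity in [5]. The addition here is the classification of all retractions that work.

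### 2.2. The exact range of constraints

Let $\mathrm{II}:D_\mu\times D_\mu\to T_qQ/D_\mu$ be the second fundamental form of $N_q$ in the vector space $T_qQ$. For $\varepsilon\in D_\mu^\circ$, the shape operator $S_\varepsilon$ is the $g$-symmetric endomorphism of $D_\mu$ defined by
$$g(S_\varepsilon u,u')=\varepsilon(\mathrm{II}(u,u')).$$

Pullback by $\pi|_M$ identifies $D_\mu^\circ$ with $C_\mu^\circ\subset T^*_\mu M$. Extend $\varepsilon$ to a local section $\xi$ of $C^\circ$, and define $A_\varepsilon\in\operatorname{End}C_\mu$ by
$$\omega(A_\varepsilon Y,Z)=d\xi(Y,Z)=-\xi([Y,Z]),\qquad Y,Z\in\Gamma(C).$$
This is independent of the extension. The family of operators $A_\varepsilon$, $\varepsilon\in C_\mu^\circ$, depends only on the almost Poisson manifold $(M,\Pi_{nh})$.

Call a bracket on $M$ *of Hamel type* if near every point there are coordinates $(x^1,\dots,x^n,z_1,\dots,z_k)$ with
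$$\{x^i,x^j\}=0,\qquad \{x^i,z_a\}=\rho^i_a(x),\qquad \{z_a,z_b\}=c_{ab}(x,z). \tag{4}$$
Call it *of algebroid type* if, in addition, the $c_{ab}$ can be taken affine in $z$. This includes the brackets of rank-$k$ skew-symmetric algebroids and those of [2]. **The coordinates are arbitrary and may mix positions and momenta.**

**Theorem 2.** (I) For every $L$ and $N$,
$$\det(\lambda-A_\varepsilon)=\det(\lambda-S_\varepsilon)^2,\qquad \operatorname{tr}(A_{\varepsilon_1}\cdots A_{\varepsilon_j})=2\operatorname{tr}(S_{\varepsilon_1}\cdots S_{\varepsilon_j}).$$
Consequently, the germ of the bracket at $\mu$ determines $\mathrm{II}_\mu$ up to an isometry of $D_\mu$ and a linear isomorphism of $T_qQ/D_\mu$.

(II) Suppose each $N_q$ is connected and closed in $T_qQ$. The following are equivalent.

- (a) $N$ is affine.
- (b) Some continuous map $\gamma:T^*Q\to M$ satisfies (3).
- (c) Some nowhere-zero multiple of $\Pi_{nh}$ is of Hamel type.
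- (d) $\operatorname{tr}A_\varepsilon^2=0$ for all $\mu$ and $\varepsilon$.

(III) Let $N$ be affine with direction $D$, and let $r:T^*Q\to D^*$ be restriction. Then $r|_M$ is a diffeomorphism onto $D^*$. If $s$ is its inverse, $\gamma=s\circ r$ satisfies (3). The map $r|_M$ identifies the three brackets
$$\{\,,\}_{nh},\qquad \{\,,\}_\gamma,\qquad \{\phi,\psi\}_{D^*}:=\{\phi\circ r,\psi\circ r\}\circ s.$$

Take a local frame $e_a$ of $D$, with fibre coordinates $y_a=y(e_a)$ on $D^*$. The last bracket then has the form familiar from [6]:
$$\{q^i,q^j\}=0,\qquad\{q^i,y_a\}=e_a^i,\qquad\{y_a,y_b\}=-\langle s(q,y),[e_a,e_b]\rangle. \tag{5}$$

### 2.3. The exact range of Lagrangians

In general $s$ is nonlinear in $y$. The next theorem determines when (5) is always of algebroid type. Constraints in it may be defined over any open subset of $Q$.

**Theorem 3.** Let $n\ge3$. The following are equivalent.

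- (a) For every linear constraint of rank 2, the bracket is of algebroid type.
- (b) There are a 1-form $\eta$, a Riemannian metric $G$ and functions $\varphi_q$ such that $L(v)=\eta(v)+\varphi_q(G(v,v))$ on each $T_qQ$.
- (c) There are a 1-form $\eta$ and a Riemannian metric $G$ such that, for every linear constraint $D$ of any rank,
$$s(y)=\eta+P^*(y-r\eta), \tag{6}$$
where $P:TQ\to D$ is the $G$-orthogonal projection.

Moreover, the bracket is of algebroid type for every *affine* constraint if and only if $L=\frac12G+\eta-V$. Here too it suffices to test rank 2.

For $\eta=0$, formulas (5) and (6) give the bracket of the algebroid $(D,P[\cdot,\cdot])$. So the coincidence theorem holds verbatim for all Tonelli Lagrangians $\varphi_q(G(v,v))$. Apart from adding a 1-form, this class cannot be enlarged.

### 2.4. Uniqueness

Fix $n$, $k$ and one of the three classes of Lagrangians
$$\tfrac12g,\qquad \tfrac12g-V,\qquad \tfrac12g+\eta-V.$$
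Consider all systems $\sigma=(Q,g,\eta,V,D)$ in that class, where $Q$ is any $n$-manifold and $D$ is any rank-$k$ distribution, integrable or not. Identify $M$ with $D^*$. The energy becomes $h=\frac12|y-r\eta|_g^2+V$.

A *bracket rule* assigns to each $\sigma$ a smooth bivector $\Pi_\sigma$ on $D^*$. Consider four properties.

- **(U1) Naturality.** The rule commutes with diffeomorphisms and with restriction to open subsets of $Q$.
- **(U2) Regularity.** Smooth finite-parameter families of systems give smooth families of bivectors.
- **(U3) Independence of the unit of time.** For a constant $c>0$, replacing $(g,\eta,V)$ by $(cg,\eta,V/c)$ does not change the bivector.
- **(U4) Dynamics.** $X_{nh}f=\Pi_\sigma(df,dh)$ for all $f$.

The substitution in (U3) is $L(v)\mapsto c^{-1}L(cv)$. It rescales time and preserves the action and the momenta.

**Theorem 4.** The nonholonomic bracket is the only bracket rule satisfying (U1)–(U4).

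No linearity in the momenta, rank condition, or bound on the number of derivatives of the data is assumed. Each of the three constructions in [1] has these four properties, so the coincidence theorem is a special case.

To my knowledge, Theorem 1(a), Theorem 2(I)–(II), and Theorems 3 and 4 are new.

## 3. Proof of Theorem 1

**(a)** Fix $\mu$. Put $K=\ker T_\mu\gamma$, of dimension $m$, and $E=C_\mu^\omega$, which is symplectic of dimension $2m$. Since $f\circ\gamma$ extends $f$,
$$\{f,h\}_\gamma-\{f,h\}_{nh}=\omega(\mathcal QX_{f\circ\gamma},\mathcal QX_{h\circ\gamma}).$$
As $f$ varies, $d(f\circ\gamma)_\mu$ ranges over the annihilator of $K$, so $X_{f\circ\gamma}(\mu)$ ranges over $K^\omega$. The brackets therefore agree at $\mu$ exactly when $\mathcal Q(K^\omega)$ is isotropic.

For $e\in E$ we have $\omega(e,\mathcal QY)=\omega(e,Y)$. Hence the symplectic orthogonal of $\mathcal Q(K^\omega)$ inside $E$ is $E\cap K$. So the brackets agree exactly when $E\cap K$ is coisotropic in $E$. A coisotropic subspace of $E$ has dimension at least $m=\dim K$. The condition thus says that $K$ is contained in $E$ and is Lagrangian there.

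**(b)** By (2) and $T\pi(C_\mu)=D_\mu$, the vertical vectors in $E$ are exactly those of $W_\mu$. This space is isotropic of dimension $m$. If $\pi\circ\gamma=\pi$, then $K$ is vertical, and (a) gives the claim.

**(c)** Let $R\to M$ be the vector bundle with fibres $D_\mu^\circ$, and define
$$e:R\to T^*Q,\qquad e(\mu,\varepsilon)=\mu+\varepsilon.$$
The map $e$ embeds the zero section as $M$. By (1), its derivative is invertible along the zero section. By the inverse function theorem along a submanifold, $e$ is a diffeomorphism between neighbourhoods of the zero section and of $M$.

Let $\gamma$ be $e^{-1}$ followed by $R\to M$. It satisfies (3) and has $\ker T\gamma=W$ along $M$, so (b) applies. Since $T\gamma$ is the projector onto $TM$ in (1), also $X_{nh}=T\gamma(X_H|_M)$.

If $\gamma'$ is another retraction satisfying (3), then $p\mapsto(\gamma'(p),p-\gamma'(p))$ is a continuous right inverse of $e$ sending $M$ to the zero section. It therefore equals $e^{-1}$ near $M$. ∎

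If $N$ is linear, then $dH(\varepsilon^\uparrow)=\varepsilon(v)=0$ for $\varepsilon\in D^\circ$. Thus $dH=d(H\circ\gamma)$ along $M$, and we recover
$$X_{nh}f=\{f\circ\gamma,H\}|_M=\{f,H|_M\}_\gamma=\{f,H|_M\}_{nh}. \tag{7}$$

The definitions of the brackets and this proof use only that $FL$ is a diffeomorphism and that $g|_D$ is nondegenerate.

## 4. Proof of Theorem 2

### Part (I)

Write $\xi=\varepsilon_i\,dq^i$, where the $\varepsilon_i$ are local functions on $M$. Let $u\in D_\mu$ and $Z\in C_\mu$. Since $\hat u$ is vertical,
$$d\xi(\hat u,Z)=\hat u(\varepsilon_i)\,dq^i(Z).$$
Choose a curve $c(t)$ in $N_q$ with $c(0)=v$ and $\dot c(0)=u$. Choose a field $w(t)\in T_{c(t)}N_q$ with $w(0)=T\pi Z$. Differentiating $\varepsilon_i(FL(c(t)))\,w^i(t)=0$ gives
$$d\xi(\hat u,Z)=-\varepsilon(\mathrm{II}(u,T\pi Z))=-g(S_\varepsilon u,T\pi Z).$$
Comparison with (2) shows that $A_\varepsilon\hat u=\widehat{S_\varepsilon u}$. Moreover,
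$$g(u,T\pi A_\varepsilon Z)=\omega(A_\varepsilon Z,\hat u)=d\xi(Z,\hat u)=g(u,S_\varepsilon T\pi Z),$$
so $T\pi\circ A_\varepsilon=S_\varepsilon\circ T\pi$. After choosing one complement to $\hat D$ in $C_\mu$, all the operators simultaneously have the form
$$A_\varepsilon=\begin{pmatrix}S_\varepsilon&*\\0&S_\varepsilon\end{pmatrix}.$$
Both identities follow.

For the last assertion we use a standard fact: two tuples of real symmetric $k\times k$ matrices are simultaneously orthogonally conjugate if all corresponding words have equal traces. Indeed, these traces generate the $O(k)$-invariant polynomials [14], and invariant polynomials separate the orbits of a compact group. Apply this to $(S_{\varepsilon_1},\dots,S_{\varepsilon_m})$ for a basis of $D_\mu^\circ$.

### Part (III)

Given $y\in D_q^*$, choose $p$ with $r(p)=y$. The function $L-p$ is strictly convex and coercive on the affine space $N_q$, so it has exactly one critical point there. Equivalently, exactly one $v\in N_q$ satisfies $r(FL(v))=y$. Thus $r|_M$ is bijective. It is a local diffeomorphism by (1), because $\ker Tr=W$ along $M$.

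The retraction $\gamma=s\circ r$ satisfies $r\circ\gamma=r$, which is (3). The same identity gives
$$\{\phi\circ r|_M,\psi\circ r|_M\}_\gamma=\{\phi\circ r,\psi\circ r\}|_M=\{\phi,\psi\}_{D^*}\circ r|_M.$$
Theorem 1(c) completes the proof.

### Part (II)

Part (III) and (5) show that (a) implies (b) and (c).

Next observe that $\mathrm{II}\equiv0$ implies (a). In that case the tangent space of the connected manifold $N_q$ is constant. So $N_q$ is an open and closed subset of an affine $k$-plane, and equals that plane. Local sections of $N$ show that these planes vary smoothly.

**(d) ⇒ (a).** By (I), $\operatorname{tr}S_\varepsilon^2=0$. Since $S_\varepsilon$ is symmetric for a positive definite form, it vanishes. Hence $\mathrm{II}\equiv 0$.

**(c) ⇒ (d).** Multiplying a bivector by a nowhere-zero function $f$ preserves $C$ and multiplies each $A_\varepsilon$ by $f$. It therefore suffices to treat a bivector of rank $2k$ of the form (4).

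Its image $C$ lies in the span of the $2k$ fields $\partial_{z_a}$ and $\rho_a=\rho_a^i(x)\partial_{x^i}$. These fields are thus a frame of $C$. The Hamiltonian fields $-\rho^i_a\partial_{z_a}$ of the functions $x^i$ span $K=\operatorname{span}(\partial_{z_a})$. Since $\{x^i,x^j\}=0$, the space $K$ is Lagrangian in $C$.

Each $\partial_{z_a}$ commutes with the whole frame, so $d\xi(K,C)=0$ for every section $\xi$ of $C^\circ$. Therefore
$$\operatorname{im}A_\varepsilon\subset K\subset\ker A_\varepsilon, \tag{8}$$
and $A_\varepsilon^2=0$.

**(b) ⇒ (a).** This argument is in the spirit of the Bunt–Motzkin theorem on unique nearest points. Fix $q$, and consider the connected $n$-manifold and the map
$$R_q=\{(v,\varepsilon):v\in N_q,\ \varepsilon\in(T_vN_q)^\circ\},\qquad e(v,\varepsilon)=FL(v)+\varepsilon.$$
By (3), $\gamma$ gives a continuous right inverse $j:T_q^*Q\to R_q$ of $e$. Its image is open by invariance of domain. The image is also closed, being the fixed-point set of $j\circ e$. Hence $j$ is onto and $e$ is bijective.

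Fix $(v,\varepsilon)\in R_q$ and put $p=e(v,\varepsilon)$. The critical points of $(L-p)|_{N_q}$ correspond to the points of $e^{-1}(p)$, so $v$ is the only one. This function attains its minimum, because $N_q$ is closed and $L$ is superlinear. Thus $v$ is the minimum point.

Taking the second derivative along a curve in $N_q$ with initial velocity $u$ gives
$$g_v(u,u)-\varepsilon(\mathrm{II}(u,u))\ge0.$$
This holds for every $\varepsilon$ in the vector space $(T_vN_q)^\circ$. Hence $\mathrm{II}(u,u)=0$, and so $\mathrm{II}\equiv0$. ∎

**Positive definiteness is needed for (c) ⇒ (a).** On $\mathbb R^3$, take $L=\dot x\dot y+\frac12\dot z^2$ with the non-affine constraint $\dot z=\frac12\dot x^2$. Put $u=\dot x$ and $w=\dot y$. The Hessian is nondegenerate on $D=\operatorname{span}(\partial_x+u\partial_z,\partial_y)$, and
$$C=\ker(dz-u\,dx),\qquad \omega|_C=dx\wedge d(w+u^3/3)+du\wedge d(-y).$$
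In the coordinates $(x,u,z,y_1,y_2)$ with $y_1=w+u^3/3$ and $y_2=-y$,
$$\Pi_{nh}=(\partial_x+u\partial_z)\wedge\partial_{y_1}+\partial_u\wedge\partial_{y_2}.$$
This is the bracket of the linear constraint $\dot z=u\dot x$ for the metric $dx^2+du^2+(dz-u\,dx)^2$. So in indefinite signature, exchanging a position with a momentum can hide the curvature of the constraint.

## 5. Proof of Theorem 3

**Lemma.** Let $N$ be affine with direction $D=\operatorname{span}(e_1,e_2)$, and suppose $[e_1,e_2]\notin D$ everywhere. If the bracket is of algebroid type, then $y\mapsto\langle s(q,y),[e_1,e_2]\rangle$ is affine for each $q$.

*Proof.* In the coordinates $(q,y)$ of (5), a frame of $C$ is $e_1,e_2,\partial_{y_1},\partial_{y_2}$. The hypothesis on $[e_1,e_2]$ gives
$$\bigcap_\varepsilon\ker A_\varepsilon=\operatorname{span}(\partial_{y_1},\partial_{y_2}).$$
Let $(x,z)$ be local coordinates as in (4), with $c_{ab}$ affine in $z$. By (8), the fields $\partial_{z_a}$ span the same plane as the $\partial_{y_a}$. So locally $q$ and $x$ are functions of each other.

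Computing in both coordinate systems gives
$$e_b^i(q)\frac{\partial z_a}{\partial y_b}=\{q^i,z_a\}=\frac{\partial q^i}{\partial x^j}\rho^j_a(x).$$
The right side is independent of $y$, and the $e_b$ are independent. Hence $z$ is affine in $y$, and locally $y_a=\alpha_a^b(x)z_b+\beta_a(x)$.

By (4) and the Leibniz rule, $\{y_1,y_2\}$ is affine in $z$, hence in $y$. Its second $y$-derivatives therefore vanish near every point. Formula (5) finishes the proof. ∎

Now fix $q_0$ and an affine 2-plane $Z_0+D_0\subset T_{q_0}Q$. Choose coordinates centred at $q_0$ with $D_0=\operatorname{span}(\partial_1,\partial_2)$, and extend $Z_0$ as a constant field. For a constant vector $w\notin D_0$, put
$$e_1=\partial_1,\qquad e_2=\partial_2+q^1w,\qquad N^w=Z_0+\operatorname{span}(e_1,e_2).$$
Then $[e_1,e_2]=w$, which lies outside $\operatorname{span}(e_1,e_2)$ near $q_0$.

The map $s(q_0,\cdot):D_0^*\to FL(Z_0+D_0)$ does not depend on $w$. Suppose all the $N^w$ have brackets of algebroid type. By the lemma, $\langle s(q_0,\cdot),w\rangle$ is affine for every $w\notin D_0$. These vectors span $T_{q_0}Q$, so
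$$FL(Z_0+D_0)\ \text{is an affine 2-plane}. \tag{9}$$

**(a) ⇒ (b).** Let $\eta=FL(0)$, and let $G$ be the fibre Hessian along the zero section. By (9) with $Z_0=0$, the set $FL(D_0)$ is an affine plane through $\eta$. Its tangent space there is $GD_0$, so $FL(D_0)=\eta+GD_0$.

Since $n\ge3$, each line $\mathbb Rv$ is the intersection of two 2-planes. Therefore $FL(v)-\eta\in\mathbb R\,Gv$. So $L-\eta$ has zero derivative along the $G$-spheres of each fibre. These spheres are connected, which gives (b).

**(b) ⇒ (c).** Here $FL(v)-\eta\in\mathbb R\,Gv$ for all $v$. At $v=0$ this holds because $L-\eta$ is even. Hence $M\subset\eta+GD$. Both sets are mapped bijectively onto $D^*$ by $r$, so they are equal. This is (6).

**(c) ⇒ (a)** follows from (5).

**Affine constraints.** If $L=\frac12G+\eta-V$, then $FL$ is fibrewise affine. So is $s$, and (5) is of algebroid type.

Conversely, suppose every affine constraint of rank 2 gives a bracket of algebroid type. By (9), the bijection $FL:T_qQ\to T_q^*Q$ maps affine planes onto affine planes. Taking intersections, it maps lines onto lines. By the fundamental theorem of real affine geometry it is affine, so $L$ is quadratic on each fibre. ∎

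## 6. Proof of Theorem 4

The nonholonomic bracket satisfies (U1)–(U3) by (5) and (6), with $G=g$. It satisfies (U4) by (7).

Let $B$ be the difference of two rules satisfying (U1)–(U4). Then $B$ satisfies (U1)–(U3), and
$$B(\,\cdot\,,dh)=0. \tag{10}$$
We show that $B=0$. The method of rescaling followed by invariant theory comes from the theory of natural tensors [12, 13].

**Step 1: normal form.** Let $a,b,c$ range over $1,\dots,k$, let $\alpha$ range over $k+1,\dots,n$, and let $i,j,l$ range over $1,\dots,n$. Around any point of $Q$, choose centred coordinates such that $g_{ij}(0)=\delta_{ij}$ and $D$ has the frame
$$e_a=\partial_a+\theta_a^\alpha(q)\partial_\alpha,\qquad\theta(0)=0.$$
Call the germ $F=(g-\delta,\theta,\eta,V)$ at $0$ a *datum*. In each of the three classes the data form a vector space: the first two components vanish at $0$, and any such germ defines a system near $0$.

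At the point $(0,y)\in D^*$, put
$$U^{ij}(F;y)=B(dq^i,dq^j),\qquad T^i_a(F;y)=B(dq^i,dy_a),\qquad \Gamma_{ab}(F;v)=B(dy_a,dy_b).$$
In the last expression we use the variable $v_a=y_a-\eta_a(0)$, which equals $\partial h/\partial y_a$ at $q=0$.

By (U1), these quantities depend only on the germ $F$. They transform as Cartesian tensors under $O(k)$ acting on $q^1,\dots,q^k$. By (U2), they are smooth along smooth families of data.

**Step 2: rescaling.** For $t>0$, pull the system back by $q\mapsto tq$, and then apply (U3) with $c=t^{-2}$. The resulting datum is
$$F_t(q)=\big(g(tq)-\delta,\ \theta(tq),\ t\eta(tq),\ t^2V(tq)\big).$$
This family is smooth through $t=0$, with $F_0=0$. The new coordinates on $D^*$ are $(q/t,ty)$, and the new variable $v$ is $tv$. Hence
$$U(F;y)=t^2U(F_t;ty),\qquad T(F;y)=T(F_t;ty),\qquad t^2\,\Gamma(F;v)=\Gamma(F_t;tv). \tag{11}$$

Letting $t\to0$ shows that $U=0$ and that $T$ is a constant matrix. Then (10) gives $T_a^iv_a=0$ for all $v$, so $T=0$. The rest of (10) reads
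$$\Gamma_{ab}(F;v)\,v_b=0. \tag{12}$$

**Step 3: reduction to a 3-form.** Differentiate the last identity of (11) twice in $v$ and let $t\to0$. This gives $\partial_v^2\Gamma(F;v)=\partial_v^2\Gamma(0;0)$. Therefore
$$\Gamma_{ab}(F;v)=\beta_{ab}(F)+\Lambda_{abc}(F)v_c+\kappa_{ab}(v),$$
where $\kappa$ is homogeneous quadratic, independent of $F$, and $O(k)$-equivariant.

Suppose $v$ lies on the first coordinate axis. If $a\ne b$, one of the two indices differs from 1. Reflection in that coordinate fixes $v$ and changes the sign of $\kappa_{ab}$. So $\kappa(v)=0$, and equivariance gives $\kappa=0$.

Comparing degrees in (12) gives $\beta=0$ and $\Lambda_{abc}v_bv_c=0$. Since $\Lambda$ is already skew in $a,b$, it is totally skew. By (11),
$$\Lambda(F_t)=t\Lambda(F)\qquad(t>0). \tag{13}$$
In particular $\Lambda(0)=0$.

**Step 4: $\Lambda$ is linear in first-order data.** Taylor's formula in $t$ gives $F_t=tF^{(1)}+t^2E_t$, where $E_t$ is a smooth family of data and
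$$F^{(1)}=\big(q^l\partial_lg(0),\ q^l\partial_l\theta(0),\ \eta(0),\ 0\big).$$
By (U2), the function $\Phi(\lambda,\nu,t)=\Lambda(\lambda F^{(1)}+\nu E_t)$ is smooth near the origin. It satisfies $\Phi(0,0,t)=0$, and (13) says $\Phi(t,t^2,t)=t\Lambda(F)$. Differentiating at $t=0^+$ gives
$$\Lambda(F)=\frac{d}{d\lambda}\Big|_{\lambda=0}\Lambda(\lambda F^{(1)}).$$
The data of the form $F^{(1)}$ make up a finite-dimensional vector space, on which $\Lambda$ is smooth by (U2). The right side is therefore linear in $F^{(1)}$. So each $\Lambda_{abc}$ is a linear combination, with universal constant coefficients, of
$$\partial_lg_{ij}(0),\qquad\partial_l\theta_d^\alpha(0)\quad(1\le d\le k),\qquad\eta_i(0).$$

**Step 5: $\Lambda$ vanishes.** Fix distinct $a,b,c\le k$. Reflection in $q^a$ changes the sign of $\Lambda_{abc}$. It multiplies each quantity in the list by $(-1)^\ell$, where $\ell$ is the number of its indices equal to $a$. The same holds for $b$ and $c$.

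Only quantities carrying all three indices $a,b,c$ can therefore occur. This excludes $\eta_i$. It also excludes $\partial_l\theta^\alpha_d$, because $\alpha>k$. Thus
$$\Lambda_{abc}=\lambda_1\,\partial_ag_{bc}(0)+\lambda_2\,\partial_bg_{ca}(0)+\lambda_3\,\partial_cg_{ab}(0).$$
Exchanging $q^b$ and $q^c$ changes the sign of $\Lambda_{abc}$, fixes $\partial_ag_{bc}(0)$, and exchanges the other two quantities. The three quantities can be prescribed independently, so $\lambda_1=0$. The other two transpositions give $\lambda_2=\lambda_3=0$.

Hence $\Gamma=0$, and $B$ vanishes on the fibre over the chosen point. That point was arbitrary, so $B=0$. ∎

**On the hypotheses.** Without (U4), any constant multiple of $\Pi_{nh}$ would qualify.

Property (U3) cannot be omitted in general. As in [11], adding $\Lambda(e_a,e_b,v)$ to $\{y_a,y_b\}$, where $v\in D$ is the velocity, preserves (U4) for any 3-form $\Lambda$. Take
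$$\Lambda=d\tau_1\wedge d\tau_2\wedge d\tau_3,\qquad\tau_j=\operatorname{tr}(\mathrm{Ric}^j).$$
The resulting rule satisfies (U1), (U2) and (U4). On a product of three surfaces with curvatures $K_i$, we have $\tau_j=2\sum_iK_i^j$. So $\Lambda\ne0$ wherever the $K_i$ are distinct and each $dK_i\neq0$. The rule then differs from $\Pi_{nh}$ for suitable $D$ of rank at least 3.

Property (U2) is the usual regularity assumption for natural operators [13]. I do not claim that it is independent of the others.
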